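\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\upd}{\mathrm d}
\newcommand{\ii}{\mathrm i}
\newcommand{\ke}{\widetilde{\kappa_N\epsilon}}
\newcommand{\eke}{\epsilon\kappa_N\epsilon}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\re}{re}
\DeclareMathOperator{\dist}{dist}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title{Universality for the real and complex Mahler ensembles of random polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Sinclair and Yattselev computed the local statistics of the zeros of random polynomials with bounded reciprocal Mahler measure. The weight in their ensembles is the exponentiated equilibrium potential of $[-2,2]$. We prove that their bulk and edge limits are universal, for real as well as complex coefficients. The interval may be replaced by any regular compact set that is symmetric about the real axis and coincides with a real segment near the point of observation. The weight may be multiplied by a factor that is bounded above and below and is merely continuous at that point. The degree may have either parity. A limiting case gives bulk and hard edge universality for $\beta=1$ ensembles with continuous positive weights on finitely many intervals. The proof for the real ensemble rests on the fact that one entry of its Pfaffian kernel is a probability.
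\end{abstract}

\maketitle

\section{Introduction}

This paper concerns two point processes in the plane, one determinantal and one Pfaffian, which describe the zeros of random polynomials of bounded Mahler measure. Both are attached to a compact set $K$. For $K=[-2,2]$, Sinclair and Yattselev \cite{SY} found their scaling limits inside the interval and at its endpoints from explicit formulas for the orthogonal and skew-orthogonal polynomials. We show that the same limits appear for general $K$, where no such formulas are available.

Let $\phi:\C\to[0,\infty)$ be a weight with $\phi(\overline z)=\phi(z)$, and let $\Delta$ denote the Vandermonde determinant. The \emph{complex ensemble} consists of $N$ points with joint density proportional to
\begin{equation}\label{complex}
|\Delta(\mathbf z)|^2\prod_{n=1}^N\phi(z_n)^2,\qquad \mathbf z\in\C^N .
\end{equation}
The \emph{real ensemble} consists of $L$ real points and $M$ conjugate pairs, where $L+2M=N$ and $L$ is random. Its law is given by the partial densities
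\begin{equation}\label{real}
\frac1{Z_N}\frac{2^M}{L!\,M!}\,|\Delta(\mathbf x,\mathbf z,\overline{\mathbf z})|\prod_{l=1}^L\phi(x_l)\prod_{m=1}^M\phi(z_m)^2,\qquad (\mathbf x,\mathbf z)\in\R^L\times\C_+^M,
\end{equation}
where $\C_+$ is the open upper half-plane and $Z_N$ makes the total mass one. We write $\mu_\C$ for area measure.

\subsection{Mahler Measures and Logarithmic Potentials}

Throughout, $K\subset\C$ is a compact set that is symmetric about $\R$, has connected complement, and is regular for the Dirichlet problem. We denote by $\nu$ its equilibrium measure and by $V$ the Green function of its complement with pole at infinity. Thus $V$ is continuous on $\C$, vanishes on $K$, and is positive and harmonic elsewhere, and $e^{V(z)}$ is comparable to $1+|z|$. Our weights are
\begin{equation}\label{weight}
\phi(z)=h(z)e^{-sV(z)},\qquad s\geq N+1,
\end{equation}
where $h$ is a fixed Borel function, bounded above and below by positive constants, with $h(\overline z)=h(z)$.

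For $\lambda\in(0,1]$, the $\lambda$-homogeneous Mahler measure of $f(z)=a\prod_{n=1}^N(z-z_n)$ relative to $K$ is $|a|^\lambda\prod_n e^{V(z_n)}$. Choose $f$ uniformly among the complex, or the real, polynomials for which this quantity is at most one. Passing from coefficients to zeros and integrating out $a$ gives \eqref{complex}, or \eqref{real}, with $h\equiv1$ and $s=(N+1)/\lambda$; see \cite{CV,S08}. The unit disk corresponds to the classical Mahler measure and $[-2,2]$ to the reciprocal one.

\subsection{Determinantal and Pfaffian Point Processes}

The correlation functions of \eqref{complex} are the determinants formed from $\phi(z)\phi(w)\widetilde K_N(z,w)$, where $\widetilde K_N$ is the reproducing kernel of the polynomials of degree less than $N$ in $L^2(\phi^2\upd\mu_\C)$.

For the real ensemble we use the conventions of \cite{SY}. Let
\[
\epsilon u(y)=\frac12\int_\R u(t)\sgn(t-y)\,\upd t\quad(y\in\R),\qquad
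\epsilon u(z)=\ii\sgn(\im z)\,u(\overline z)\quad(z\notin\R).
\]
The skew form is the bilinear form given on real polynomials by
\begin{equation}\label{skew}
\langle p\,|\,f\rangle=-2\int_\R\epsilon(p\phi)\,f\phi\,\upd x-4\im\int_{\C_+}p\,\overline f\,\phi^2\,\upd\mu_\C .
\end{equation}
For $0\le j,k<N$ put $f_j(z)=z^j$, $\alpha_j=\epsilon(f_j\phi)$, and $A_{jk}=\langle f_j\,|\,f_k\rangle$. When $N$ is odd, add the index $N$ by setting
\[
f_N=0,\qquad \alpha_N=\tfrac12\mathbf 1_\R,\qquad A_{jN}=-A_{Nj}=\int_\R f_j\phi\,\upd x .
\]
(This amounts to placing one more particle at $+\infty$.) Let $\mathbf A=[A_{jk}]$ and $[B_{jk}]=-2\mathbf A^{-1}$, and define
\begin{gather*}
\tilde\kappa_N(z,w)=\sum B_{jk}f_j(z)f_k(w),\qquad \ke(z,w)=\sum B_{jk}f_j(z)\alpha_k(w),\\
\eke(z,w)=\sum B_{jk}\alpha_j(z)\alpha_k(w).
\end{gather*}
Finally, set $\kappa_N(z,w)=\phi(z)\phi(w)\tilde\kappa_N(z,w)$ and $\kappa_N\epsilon(z,w)=\phi(z)\ke(z,w)$.

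\begin{theorem}[\cite{S07,BS,S09}]\label{pfaffian}
One has $Z_N=\Pf\mathbf A$, and this identity persists if $\phi$ is multiplied on $\R$ by a bounded function of arbitrary sign. The correlation function of \eqref{real} at points $u_1,\ldots,u_n\in\R\cup\C_+$ is $\Pf[\mathbf K_N(u_i,u_j)]$, where
\[
\mathbf K_N(z,w)=\begin{bmatrix}\kappa_N(z,w)&\kappa_N\epsilon(z,w)\\-\kappa_N\epsilon(w,z)&\eke(z,w)+\frac12\sgn(z-w)\end{bmatrix}
\]
and the $\sgn$ term is present only when both arguments are real.
\end{theorem}

At a non-real argument, $\epsilon$ only conjugates the argument and multiplies by $\pm\ii$. It therefore suffices to study $\tilde\kappa_N$ on $\C^2$, $\ke$ on $\C\times\R$, and $\eke$ on $\R^2$. Write $R_{\ell,m}$ for the correlation function of $\ell$ real points and $m$ points of $\C_+$. We shall need the special cases
\begin{gather}
R_{1,0}(x)=\kappa_N\epsilon(x,x),\qquad R_{0,1}(z)=\ii\kappa_N(z,\overline z),\label{R1}\\
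\begin{split}
R_{2,0}(x,y)-R_{1,0}(x)R_{1,0}(y)={}&-\kappa_N(x,y)\big(\eke(x,y)+\tfrac12\sgn(x-y)\big)\\
&-\kappa_N\epsilon(x,y)\,\kappa_N\epsilon(y,x).
\end{split}\label{R2}
\end{gather}

\subsection{Universality}

Sinclair and Yattselev proved universality for the complex ensemble when $K$ is bounded by a smooth Jordan curve \cite{SY12}. That theorem does not apply to slits, where the limits are different. For the real ensemble, the only local limits we know of are those for the disk \cite{SY15} and for $[-2,2]$ with $N$ even \cite{SY}, and both come from explicit skew-orthogonal polynomials. It was anticipated in \cite{SY} that odd $N$ would give the same limits.

On the real line, $\beta=2$ universality for continuous weights is due to Lubinsky \cite{L09}, and to Simon \cite{Si} and Totik \cite{To} on general sets. For $\beta=1$ it is known for polynomial, analytic, or sufficiently smooth potentials \cite{DG,DGKV,Sh,BEY}; see also \cite{BH}. Those results concern a different class of weights, and they neither contain nor follow from ours. Determinantal ensembles concentrated near a line are also studied in \cite{AB,Am}.

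We follow Lubinsky's strategy \cite{L08} of extracting a limit that is an entire function of exponential type and then identifying it. In the determinantal case the necessary bounds come from an extremal property of the kernel, which a Pfaffian kernel lacks. Our substitute is that $\eke(x,y)$ is the probability that $[x,y]$ contains an odd number of points. Such parities are the spin variables used by Tribe and Zaboronski for the real Ginibre ensemble \cite{TZ}. The resulting bound $|\eke|\le1$ gives compactness. We then invert the skew form locally by a differential operator, in the spirit of Widom \cite{W}. This determines the limit except at the extreme frequency. The remaining ambiguity is removed at the edge by the same bound, and in the bulk by the positivity of a variance.

\section{Main Results}

From now on $s=s_N\ge N+1$, and the limit
\[
\lambda:=\lim_{N\to\infty}Ns^{-1}\in[0,1]
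\]
is assumed to exist. Put $\delta(r)=\max\{V(z):\dist(z,K)\le r\}$. We assume that one of the following holds:
\begin{itemize}
\item[(a)] there are $r_N\in(0,1)$ with $s\,\delta(r_N)+\log(1/r_N)=o(N)$;
\item[(b)] $K$ is a finite union of non-degenerate real intervals.
\end{itemize}
Condition (a) is \emph{automatic when $\lambda>0$} (take $r_N=1/N$), so nothing further is required of $K$ in the polynomial model above. It also holds when $V$ is H\"older continuous and $\log s=o(N)$. Under (b) the growth of $s$ is unrestricted. In the real ensemble we then also allow $s=\infty$, meaning $\phi=h\mathbf 1_K$.

A real point $x_0$ is a \emph{bulk point} if $K$ coincides with $\R$ near $x_0$, and an \emph{edge point} if $K$ coincides with $(-\infty,x_0]$ near $x_0$. Left endpoints reduce to this case by $z\mapsto-z$. In the next two subsections $h$ is continuous at $x_0$. Multiplying $h$ by a constant does not change the ensembles, so we take $h(x_0)=1$.

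\subsection{Scaling Limits in the Real Bulk}

Near a bulk point $x_0$, let $\omega=\pi\,\upd\nu/\upd x$. Take any real sequence $x_N\to x_0$ and set
\[
\omega_N=\omega(x_N),\qquad x_{N,a}=x_N+\frac a{N\omega_N}.
\]

\begin{theorem}\label{complex-bulk}
Locally uniformly for $a,b\in\C$,
\[
\lim_{N\to\infty}\frac{\widetilde K_N(x_{N,a},x_{N,b})}{sN\omega_N^2}=\frac1\pi\int_0^1\big(1-(\lambda t)^2\big)\cos\big((\overline b-a)t\big)\,\upd t .
\]
\end{theorem}

For the real ensemble, introduce
\begin{equation}\label{Ib}
\mathsf I_{\mathsf b}(a,b)=\frac1\pi\int_0^1\frac{1-(\lambda t)^2}t\sin\big((b-a)t\big)\,\upd t .
\end{equation}

\begin{theorem}\label{real-bulk}
As $N\to\infty$ through integers of either parity,
\begin{align*}
(N\omega_N)^{-2}\,\tilde\kappa_N(x_{N,a},x_{N,b})&\to\partial_a\partial_b\mathsf I_{\mathsf b}(a,b),&&a,b\in\C,\\
(N\omega_N)^{-1}\,\ke(x_{N,a},x_{N,b})&\to-\partial_a\mathsf I_{\mathsf b}(a,b),&&a\in\C,\ b\in\R,\\
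\eke(x_{N,a},x_{N,b})&\to\mathsf I_{\mathsf b}(a,b),&&a,b\in\R,
\end{align*}
locally uniformly.
\end{theorem}

Since $\phi(x_{N,a})\to e^{-|\im a|/\lambda}$ (the indicator of $\R$ when $\lambda=0$), these theorems give the limits of all correlation functions. Since $x_N$ is arbitrary, the limits are uniform on compact sets of bulk points when $h\equiv1$.

\subsection{Scaling Limits at the Real Edge}

At an edge point $x_0$ set
\[
\omega=\lim_{x\downarrow x_0}\frac{V(x)}{\sqrt{x-x_0}}\in(0,\infty),\qquad y_{N,\zeta}=x_0+\frac\zeta{(N\omega)^2}.
\]

\begin{theorem}\label{complex-edge}
Locally uniformly for $a,b\in\C$,
\[
\lim_{N\to\infty}\frac{\widetilde K_N(y_{N,-a^2},y_{N,-b^2})}{sN^3\omega^4}=\frac1{2\pi a\overline b}\int_0^1\big(1-(\lambda t)^2\big)\sin(at)\sin(\overline bt)\,\upd t .
\]
\end{theorem}

With $J_0,J_1$ the Bessel functions, define an entire function $\mathsf I_{\mathsf e}$ by
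\begin{equation}\label{Ie}
\mathsf I_{\mathsf e}(-a^2,-b^2)=\frac12\int_0^1\big(1-(\lambda t)^2\big)\big(aJ_1(at)J_0(bt)-bJ_1(bt)J_0(at)\big)\upd t .
\end{equation}
For entire $u$, let $\mathcal Lu(\xi)=u(\xi)$ when $\xi\le0$, and
\[
\mathcal Lu(\xi)=u(0)+\int_0^\xi u'(t)e^{-\sqrt t/\lambda}\,\upd t,\qquad \xi>0,
\]
where the integral is zero if $\lambda=0$. A subscript on $\mathcal L$ or $\partial$ indicates the variable on which it acts.

\begin{theorem}\label{real-edge}
As $N\to\infty$ through integers of either parity,
\begin{align*}
(N\omega)^{-4}\,\tilde\kappa_N(y_{N,\zeta},y_{N,\zeta'})&\to\partial_1\partial_2\mathsf I_{\mathsf e}(\zeta,\zeta'),&&\zeta,\zeta'\in\C,\\
(N\omega)^{-2}\,\ke(y_{N,\zeta},y_{N,\zeta'})&\to-\partial_1\mathcal L_2\mathsf I_{\mathsf e}(\zeta,\zeta'),&&\zeta\in\C,\ \zeta'\in\R,\\
\eke(y_{N,\zeta},y_{N,\zeta'})&\to\mathcal L_1\mathcal L_2\mathsf I_{\mathsf e}(\zeta,\zeta'),&&\zeta,\zeta'\in\R,
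\end{align*}
locally uniformly.
\end{theorem}

For $K=[-2,2]$ one has $\omega(x)=(4-x^2)^{-1/2}$ in the bulk and $\omega=1$ at the edge. With $h\equiv1$, and with $N$ even in the real case, Theorems~\ref{complex-bulk}--\ref{real-edge} become the results of \cite[Sections 2.3 and 2.4]{SY}. We use that special case of the last limit in each of Theorems~\ref{real-bulk} and~\ref{real-edge} as an input, in order to identify the universal kernel. We do not obtain rates of convergence, and we do not address the exterior asymptotics of \cite{SY}.

When $s=\infty$ all points are real, with density proportional to $|\Delta(\mathbf x)|\prod h(x_n)$ on $K^N$. Theorem~\ref{real-bulk} then gives the sine kernel of the Gaussian orthogonal ensemble at every interior point where $h$ is continuous, and Theorem~\ref{real-edge} gives a hard edge Bessel kernel. This is a $\beta=1$ counterpart of Lubinsky's theorem for weights that are bounded above and below.

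\subsection{Expected Number of Real Zeros}

Let $N_X$ be the number of points of the real ensemble in a set $X$. The exact formula for $\E N_{[-2,2]}$ in \cite{SY} has leading term $(1-\lambda^2/3)N$. This proportion is universal as well.

\begin{theorem}\label{expected}
Suppose that $\nu$-almost every point is a bulk point at which $h$ is continuous. Then for every Borel set $X\subset\R$,
\[
\lim_{N\to\infty}N^{-1}\E N_X=\big(1-\lambda^2/3\big)\nu(X).
\]
\end{theorem}

\section{Proofs}

Below, $C$ and $c$ are positive constants independent of $N$. The Bernstein--Walsh inequality $|p|\le e^{V\deg p}\max_K|p|$ is used freely.

\subsection{Local Coordinates and Test Polynomials}

We treat the bulk and the edge together, with the notation
\begin{align*}
\text{bulk:}&\quad d=1,\quad \Gamma=\R,\quad \gamma(\zeta)=|\im\zeta|;\\
\text{edge:}&\quad d=2,\quad \Gamma=(-\infty,0],\quad \gamma(\zeta)=\re\sqrt\zeta=\big(\tfrac12(|\zeta|+\re\zeta)\big)^{1/2}.
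\end{align*}
At the edge we put $x_N=x_0$ and $\omega_N=\omega$. In both cases $\gamma$ vanishes on $\Gamma$, is harmonic off $\Gamma$, is homogeneous of degree $1/d$, and changes by at most $1$ over distances at most $1$. At the edge, $|\im\zeta|=2\gamma(\zeta)|\im\sqrt\zeta|$. Hence in both cases $\gamma(\zeta)\ge|\im\zeta|$ for $|\zeta|\le1/4$, and $\gamma(\zeta)\le C|\im\zeta|$ for $\re\zeta\le-c$.

There is a conformal map $\varphi$ near $x_0$, real on $\R$, such that
\[
\varphi(x_0)=0,\qquad \varphi'(x_N)=\omega_N^d>0,\qquad V=\gamma\circ\varphi .
\]
In the bulk this follows from the reflection principle and Hopf's lemma. At the edge, apply the same argument to $V(x_0+u^2)$ in $\re u>0$. This function equals $\re\Theta(u)$, with $\Theta$ odd, real on $\R$, and $\Theta'(0)=\omega>0$. Then set $\varphi(x_0+u^2)=\Theta(u)^2$.

Fix a small $r\le1/4$. For large $N$ put $R=rN^d$ and
\[
z_N(\zeta)=\varphi^{-1}\big(\varphi(x_N)+N^{-d}\zeta\big),\qquad|\zeta|\le R.
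\]
Then $|z_N'|$ is comparable to $N^{-d}$ on this disk, and
\begin{equation}\label{coord}
NV(z_N(\zeta))=\gamma(\zeta),\qquad z_N(0)=x_N,\qquad (N\omega_N)^dz_N'(\zeta)\to1,
\end{equation}
the limit being locally uniform. It is thus enough to prove Theorems~\ref{complex-bulk}--\ref{real-edge} with the points $z_N(\zeta)$ and the scaling factors $z_N'(\zeta)$. Moreover,
\begin{equation}\label{philim}
\phi_N:=\phi\circ z_N\le Ce^{-\gamma},\qquad \phi_N\to\phi_\lambda:=e^{-\gamma/\lambda}\quad\text{pointwise},
\end{equation}
where $\phi_\lambda=\mathbf 1_\Gamma$ if $\lambda=0$.

For a function $p$ we write $p^\sharp=(p\circ z_N)z_N'$. The integrals $\int p\phi\,\upd x$ and $\int p\overline f\phi^2\upd\mu_\C$ over the coordinate patch keep their form when $p,f,\phi$ are replaced by $p^\sharp,f^\sharp,\phi_N$.

For $\theta\in(0,1)$ let $\eta(\zeta)=\exp(-\theta N(N^{-d}\zeta)^2)$. Then $\eta\to1$ locally uniformly, and $0<\eta\le1$ on $\R$. Since $2(\im t)^2\le\gamma(t)$ for $|t|\le1/4$,
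\begin{equation}\label{eta}
|\eta(\zeta)|\le\exp\big(\theta\gamma(\zeta)-\theta N|N^{-d}\zeta|^2\big),\qquad|\zeta|\le R .
\end{equation}
For finite $s$, set $\|p\|^2=(s/N)\int|p|^2\phi^2\upd\mu_\C$.

The first lemma turns a crude global bound into a sharp local one.

\begin{lemma}\label{local}
Fix a sequence $\varepsilon_N\to0$. Let $p$ be a polynomial with $|p|\le e^{\varepsilon_NN}e^{NV}$ on $\C$, and suppose that either
\begin{itemize}
\item[(i)] $p$ is real and $\big|\int_x^yp\phi\,\upd t\big|\le1$ for all real $x,y$; or
\item[(ii)] $\|p\|\le1$.
\end{itemize}
Then for $N\ge N_0(\theta)$,
\[
|\eta p^\sharp|\le Ce^{(1+\theta)\gamma}\quad\text{on }|\zeta|\le R,
\]
with $C$ independent of $p$ and $\theta$. In particular, the functions $p^\sharp$ form a normal family, and their limits are entire and bounded by $Ce^\gamma$.
\end{lemma}

\begin{proof}
Put $H=\eta p^\sharp$, and let $M$ be the maximum of $|H|e^{-(1+\theta)\gamma}$ on $|\zeta|\le R$. By \eqref{coord} and \eqref{eta}, this function is at most $C\exp(\varepsilon_NN-\theta r^2N/4)\le1$ for $|\zeta|\ge R/2$. Its logarithm is subharmonic off $\Gamma$. So if $M>1$, then $|H(\zeta_0)|=M$ at some $\zeta_0\in\Gamma$ with $|\zeta_0|<R/2$. As $|H|\le e^2M$ on $|\zeta-\zeta_0|\le1$, Cauchy's estimate gives an absolute constant $c_0\in(0,1/4)$ with
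\[
|H(\zeta)-H(\zeta_0)|\le M/2\quad\text{for}\quad|\zeta-\zeta_0|\le2c_0 .
\]

In case (i), $p^\sharp$ has constant sign and modulus at least $M/2$ on $[\zeta_0-c_0,\zeta_0]\subset\Gamma$, where $\phi_N\ge\inf h$. Integrating over this interval gives $cM\le1$.

In case (ii), consider the rectangle $\zeta_0-c_0\le\re\zeta\le\zeta_0-c_0/2$, $|\im\zeta|\le c_0$. On it $|\eta|\le e$ and $\gamma\le C|\im\zeta|$. Since $s/N\ge1$,
\[
1\ge cM^2\frac sN\int_0^{c_0}e^{-2C(s/N)y}\,\upd y\ge c'M^2 .
\]
Thus $M\le C$ in both cases. For the last assertion, let $N\to\infty$ and then $\theta\to0$.
\end{proof}

Let $\mathcal T$ be the space of entire functions $F$ for which there is $\tau\in(0,1)$ such that
\[
|F(\zeta)|\le C_m(1+|\zeta|)^{-m}e^{\tau\gamma(\zeta)}\quad\text{for every }m .
\]
It is closed under differentiation and under multiplication by $\zeta$. Given $F\in\mathcal T$, we always choose $\theta<1-\tau$. Fix a smooth function $\chi:[0,\infty)\to[0,1]$ equal to $1$ on $[0,1/2]$ and supported in $[0,1)$. Define $f^*$, vanishing outside the coordinate patch, by
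\[
(f^*)^\sharp=F_N,\qquad F_N(\zeta):=\chi(|\zeta|/R)\,\eta(\zeta)F(\zeta).
\]
We correct $f^*$ to a polynomial by the standard $\overline\partial$ construction of peak functions.

\begin{lemma}\label{test}
For large $N$ there is a polynomial $f$ of degree less than $N$ such that $|f-f^*|\le e^{-cN}e^{(N-3)V}$ on $\C$. If $F$ is real on $\R$, then $f$ may be taken real.
\end{lemma}

\begin{proof}
Let $n=N-5$, so that $n\ge(\tau+\theta)N$ for large $N$. The function $\overline\partial f^*$ is supported where $R/2\le|\zeta|\le R$. By \eqref{eta},
\[
|\overline\partial f^*|\le CN^2e^{-\theta r^2N/4}e^{nV}.
\]
The weight $2nV$ is subharmonic. H\"ormander's theorem \cite[Theorem~4.4.2]{Ho} therefore gives $\rho$ with $\overline\partial\rho=\overline\partial f^*$ and
\[
\int|\rho|^2e^{-2nV}(1+|z|^2)^{-2}\upd\mu_\C\le\int|\overline\partial f^*|^2e^{-2nV}\upd\mu_\C .
\]
As $V$ is uniformly continuous, we can fix a radius such that $V$ oscillates by at most $\theta r^2/8$ on every disk of that radius. On such a disk $U$, centered at $z$, the Cauchy--Green formula gives $|\rho(z)|\le C\|\rho\|_{L^2(U)}+C\sup_U|\overline\partial\rho|$. Hence
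\[
|\rho(z)|\le CN^2e^{-\theta r^2N/8}(1+|z|^2)e^{nV(z)}\le e^{-cN}e^{(N-3)V(z)}.
\]
By Liouville's theorem, the entire function $f=f^*-\rho$ is a polynomial of degree at most $N-3$. If $F$ is real, replace $f(z)$ by $\frac12(f(z)+\overline{f(\overline z)})$.
\end{proof}

\subsection{Proof of Theorems~\ref{complex-bulk} and~\ref{complex-edge}}

\begin{lemma}\label{global-complex}
If $\deg p<N$, then $|p|\le e^{o(N)}\|p\|e^{NV}$ on $\C$, uniformly in $p$. Moreover, $\|e^{(N-3)V}\|\le e^{o(N)}$.
\end{lemma}

\begin{proof}
Let $M=|p(z_0)|$ be the maximum of $|p|$ on $K$.

Assume (a). The sub-mean value inequality on the disk of radius $r_N$ about $z_0$ gives $M\le Cr_N^{-1}e^{s\delta(r_N)}\|p\|$, which proves the first claim. Since $\delta(t)\ge V(x_0+\ii t)\ge ct$ for $0<t<1$, we also have $\log(cs)\le s\delta(r_N)+\log(1/r_N)=o(N)$. The second claim follows, because $e^{(N-3)V}\phi\le Ce^{-4V}$.

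Assume (b). Then $V$ is at most the Green function of the interval of $K$ that contains $z_0$. Hence $|p|\le CM$ within distance $N^{-2}$ of $z_0$, and $|p|\ge M/2$ within distance $cN^{-2}$. The latter disk contains a square of side $c'N^{-2}$ that is centered on the interval and lies at distance at least $c'N^{-2}$ from its endpoints. On this square $V\le CN|\im z|$, and integrating over it gives $\|p\|^2\ge cN^{-4}M^2$.

Finally, $V$ is at least the Green function of an interval containing $K$, whose level curves are ellipses. This gives $\int e^{-2\sigma V}\upd\mu_\C\le C/\sigma$ for $\sigma\ge2$. Therefore $\|e^{(N-3)V}\|^2\le Cs/(N(s-N+3))\le C$.
\end{proof}

\begin{lemma}
The limits in Theorems~\ref{complex-bulk} and~\ref{complex-edge} hold.
\end{lemma}

\begin{proof}
Put
\[
k_N(\zeta,\zeta')=\frac Ns\,z_N'(\zeta)\,\overline{z_N'(\zeta')}\,\widetilde K_N\big(z_N(\zeta),z_N(\zeta')\big).
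\]
For fixed $\zeta'$ we have $k_N(\cdot,\zeta')=p_N^\sharp$, where the polynomial $p_N$ represents the functional $f\mapsto f^\sharp(\zeta')$ in the norm $\|\cdot\|$. In particular $\|p_N\|^2=k_N(\zeta',\zeta')$. Lemmas~\ref{local} and~\ref{global-complex} give
\begin{equation}\label{kbound}
|\eta(\zeta)k_N(\zeta,\zeta')|\le C\,k_N(\zeta',\zeta')^{1/2}e^{(1+\theta)\gamma(\zeta)} .
\end{equation}
Taking $\zeta=\zeta'$ shows that $k_N$ is locally bounded. Let $k$ be any subsequential limit. It is enough to identify $k$.

Let $F\in\mathcal T$, and let $f$ be as in Lemma~\ref{test}. By Lemma~\ref{global-complex}, $\|f-f^*\|\to0$. The reproducing property therefore gives
\begin{equation}\label{repc}
\frac sN\int F_N\,\overline{k_N(\cdot,\zeta')}\,\phi_N^2\,\upd\mu_\C\to F(\zeta').
\end{equation}
In the bulk put $\zeta=a$ and $\widehat F=F$. At the edge put $\zeta=-a^2$ and $\widehat F(a)=\sqrt2\,aF(-a^2)$, which accounts for the Jacobian. Define $\widehat k$ from $k(\cdot,\zeta')$ in the same way. In both cases $\gamma=|\im a|$ and $|\widehat k(a)|\le C(1+|a|)e^{|\im a|}$.

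Substitute $a=x+\ii(N/s)u$ in \eqref{repc}. By \eqref{kbound}, the integrand is dominated by $C(1+|x|)^{-2}e^{(\tau+\theta-1)|u|}$. Hence
\[
[\widehat F,\widehat k]:=\iint_{\R^2}\widehat F(x+\ii\lambda u)\,\overline{\widehat k(x+\ii\lambda u)}\,e^{-2|u|}\,\upd x\,\upd u=F(\zeta').
\]
Fatou's lemma gives $[\widehat k,\widehat k]<\infty$. Thus $\widehat k\in L^2(\R)$: this is immediate if $\lambda=0$, and follows from the sub-mean value inequality if $\lambda>0$. By the Paley--Wiener theorem, $\widehat k(a)=\int_{-1}^1\psi(t)e^{\ii at}\upd t$ with $\psi\in L^2$. At the edge $\psi$ is odd.

Now take $\widehat F(a)=\int\beta(t)e^{\ii at}\upd t$ with $\beta\in C_c^\infty(-1,1)$, odd at the edge. The corresponding $F$ belongs to $\mathcal T$. Plancherel's theorem gives
\[
F(\zeta')=[\widehat F,\widehat k]=2\pi\int_{-1}^1\frac{\beta(t)\overline{\psi(t)}}{1-(\lambda t)^2}\,\upd t .
\]
Since $\beta$ is arbitrary, $2\pi\overline{\psi(t)}/(1-(\lambda t)^2)$ equals $e^{\ii bt}$ in the bulk, where $\zeta'=b$. At the edge, where $\zeta'=-b^2$, it equals $\ii\sin(bt)/(\sqrt2\,b)$. These are the asserted kernels.
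\end{proof}

\subsection{Proof of Theorems~\ref{real-bulk} and~\ref{real-edge}}

For real $x,x'$ and every index $j$, we have $\alpha_j(x)-\alpha_j(x')=\int_x^{x'}f_j\phi\,\upd t$. Hence
\begin{equation}\label{der}
\partial_x\eke(x,y)=-\phi(x)\ke(x,y),\qquad \partial_y\ke(z,y)=-\phi(y)\tilde\kappa_N(z,y)
\end{equation}
for $x,y\in\R$ and $z\in\C$. Here and below, such relations are meant in integrated form.

\begin{lemma}\label{parity}
For real $x<y$, $\eke(x,y)$ is the probability that $N_{[x,y]}$ is odd. In particular, $|\eke|\le1$ on $\R^2$.
\end{lemma}

\begin{proof}
Let $\psi=1-2\cdot\mathbf 1_{[x,y]}$. Replacing $\phi$ by $\psi\phi$ on $\R$ multiplies $Z_N$ by $\E(-1)^{N_{[x,y]}}$. For almost all real $u,v$,
\[
\sgn(v-u)\big(\psi(u)\psi(v)-1\big)=\sgn(u-y)\sgn(v-x)-\sgn(u-x)\sgn(v-y).
\]
So this replacement changes $A_{jk}$ to $A_{jk}-4\big(\alpha_j(x)\alpha_k(y)-\alpha_j(y)\alpha_k(x)\big)$. The same formula holds in the extra row and column for odd $N$, because $\alpha_N=1/2$ on $\R$. For column vectors $\mathbf a,\mathbf b$,
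\[
\Pf\big(\mathbf A+t(\mathbf a\mathbf b^{\mathsf T}-\mathbf b\mathbf a^{\mathsf T})\big)=\big(1-t\,\mathbf a^{\mathsf T}\mathbf A^{-1}\mathbf b\big)\Pf\mathbf A .
\]
Theorem~\ref{pfaffian} now gives $\E(-1)^{N_{[x,y]}}=1-2\eke(x,y)$. The bound for $x\ge y$ follows by antisymmetry.
\end{proof}

\begin{lemma}\label{global-real}
Uniformly for $z,w\in\C$ and $y\in\R$,
\[
|\tilde\kappa_N(z,w)|\le e^{o(N)}e^{(N-1)(V(z)+V(w))},\qquad|\ke(z,y)|\le e^{o(N)}e^{(N-1)V(z)} .
\]
\end{lemma}

\begin{proof}
For the first bound it suffices to show that $M:=\max_{K\times K}|\tilde\kappa_N|\le e^{o(N)}$.

Assume (b). By Markov's inequality, $\tilde\kappa_N$ has constant sign and modulus at least $M/2$ on a square in $K\times K$ of side $cN^{-2}$. By \eqref{der} and Lemma~\ref{parity}, the integral of $\kappa_N$ over this square has modulus at most $4$. Thus $M\le CN^4$.

Assume (a). Let $Q$ be the monic polynomial whose zeros form the $(N-2)$-point real ensemble with the same weight $\phi$, and put
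\[
H(z,w)=\frac{2Z_{N-2}}{Z_N}\,\E[Q(z)Q(w)].
\]
Directly from \eqref{real}, $R_{0,1}(z)=2\im(z)\,\phi(z)^2H(z,\overline z)$. Comparing with \eqref{R1} and polarizing gives the known formula $\tilde\kappa_N(z,w)=(w-z)H(z,w)$; compare \cite{APS}. There are at most $N/2$ points in $\C_+$, so
\[
\int_\C|\im z|\,H(z,\overline z)\,\phi(z)^2\,\upd\mu_\C\le N/2 .
\]
Let $U$ be the disk of radius $r_N$ about $z_0\in K$. The sub-mean value inequality for $|Q|^{2/3}$ and H\"older's inequality give
\[
|Q(z_0)|^2\le Cr_N^{-3}\int_U|\im z|\,|Q(z)|^2\,\upd\mu_\C .
\]
Taking expectations, $H(z_0,\overline z_0)\le CNr_N^{-3}e^{2s\delta(r_N)}\le e^{o(N)}$. Since $|H(z,w)|^2\le H(z,\overline z)H(w,\overline w)$, the bound on $M$ follows.

For the second bound, write
\[
\ke(z,y)=\frac12\int_\R\tilde\kappa_N(z,v)\phi(v)\sgn(v-y)\,\upd v+\frac12\sigma(z),
\]
where $\sigma=0$ for even $N$ and $\sigma=\sum_jB_{jN}f_j$ for odd $N$. The integral is controlled by the first bound, because $e^{(N-1)V}\phi\le Ce^{-2V}$. For odd $N$, the identity $\sum_kB_{jk}A_{k0}=-2\delta_{j0}$ gives
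\[
\sigma(z)\int_\R\phi\,\upd x=2+\langle\tilde\kappa_N(z,\cdot)\,|\,1\rangle .
\]
Here $\int_\R\phi\,\upd x\ge c$, as $K$ contains a segment, and the skew product is again controlled by the first bound.
\end{proof}

For $\zeta,\zeta'\in\C$ and $\xi,\xi'\in\R$, define the rescaled kernels
\begin{gather*}
I_N(\xi,\xi')=\eke\big(z_N(\xi),z_N(\xi')\big),\qquad S_N(\zeta,\xi')=z_N'(\zeta)\,\ke\big(z_N(\zeta),z_N(\xi')\big),\\
D_N(\zeta,\zeta')=z_N'(\zeta)z_N'(\zeta')\,\tilde\kappa_N\big(z_N(\zeta),z_N(\zeta')\big).
\end{gather*}

\begin{lemma}\label{compact}
Every subsequence of $(I_N,S_N,D_N)$ has a further subsequence that converges locally uniformly. In any limit $(I,S,D)$, the function $I$ is real and antisymmetric, $S$ is entire in its first variable, $D$ is entire, and
\begin{equation}\label{limrel}
|I|\le1,\qquad|S(\zeta,\xi')|\le Ce^{\gamma(\zeta)},\qquad\partial_1I=-\phi_\lambda(\xi)S,\qquad\partial_2S=-\phi_\lambda(\xi')D .
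\end{equation}
\end{lemma}

\begin{proof}
By \eqref{der} and Lemmas~\ref{parity} and~\ref{global-real}, case (i) of Lemma~\ref{local} applies to $\frac12\ke(\cdot,y)$. Thus, uniformly for $y\in\R$,
\begin{equation}\label{Sbound}
\big|\eta(\zeta)\,z_N'(\zeta)\,\ke(z_N(\zeta),y)\big|\le Ce^{(1+\theta)\gamma(\zeta)},\qquad|\zeta|\le R .
\end{equation}
Now keep $\zeta$ in a compact set and consider the polynomial $z_N'(\zeta)\tilde\kappa_N(z_N(\zeta),\cdot)$. By \eqref{der} and \eqref{Sbound}, its integrals against $\phi$ over real intervals are uniformly bounded. Write it as $p_1+\ii p_2$ with real polynomials $p_1,p_2$, and apply Lemma~\ref{local} to fixed multiples of these. It follows that $D_N$ is locally bounded.

By \eqref{der}, $I_N$ and $S_N$ are then locally equicontinuous. The theorems of Montel and Arzel\`a--Ascoli give the convergent subsequences, and \eqref{limrel} follows from \eqref{philim}, \eqref{der} and \eqref{Sbound}.
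\end{proof}

The next lemma shows that, below the extreme frequency, the limit does not depend on $K$ or $h$.

\begin{lemma}\label{identity}
Let $v\in\mathcal T$ be real on $\R$. Put $w=-v'$ in the bulk and $w=2v+4\zeta v'$ at the edge, and let $F=v-\lambda^2w'$. Then every limit in Lemma~\ref{compact} satisfies
\begin{equation}\label{key}
\int_\Gamma I(\xi,\xi')v(\xi)\,\upd\xi=-\epsilon(F\phi_\lambda)(\xi'),\qquad\xi'\in\R .
\end{equation}
\end{lemma}

\begin{proof}
Let $f=\sum_{l<N}c_lf_l$ be a real polynomial. For every index $j$, including $j=N$ when $N$ is odd, \eqref{skew} gives
\[
\sum_lA_{jl}c_l=-2\int_\R\alpha_jf\phi\,\upd x-4\im\int_{\C_+}f_j\overline f\phi^2\,\upd\mu_\C .
\]
Multiply by $B_{jk}\alpha_k(y)$ and sum over $j$ and $k$. Since $\sum_jB_{jk}A_{jl}=2\delta_{kl}$, we get
\begin{equation}\label{repr}
\int_\R\eke(x,y)f(x)\phi(x)\,\upd x+2\im\int_{\C_+}\ke(z,y)\overline{f(z)}\phi(z)^2\,\upd\mu_\C=-\epsilon(f\phi)(y).
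\end{equation}

Take $y=z_N(\xi')$, and let $f$ be the polynomial that Lemma~\ref{test} assigns to $F\in\mathcal T$. By Lemmas~\ref{parity} and~\ref{global-real}, replacing $f$ by $f^*$ changes each term of \eqref{repr} by at most $e^{-cN+o(N)}$. Now pass to the variable $\zeta$. By Lemma~\ref{parity}, \eqref{philim} and \eqref{Sbound}, all three integrands are dominated by $C(1+|\zeta|)^{-3}e^{(\tau+\theta-1)\gamma}$. Suppressing the argument $\xi'$ of $I$ and $S$, we obtain
\begin{equation}\label{replim}
\int_\R IF\phi_\lambda\,\upd\xi+2\im\int_{\C_+}S\overline F\phi_\lambda^2\,\upd\mu_\C=-\epsilon(F\phi_\lambda)(\xi').
\end{equation}
If $\lambda=0$, this is \eqref{key}.

Let $\lambda>0$. On $\C_+$ put $G=-\ii\zeta$ in the bulk and $G=\sqrt\zeta$ at the edge. Then $\re G=\gamma$ and $(v/G')'=G'w$. Consequently the function $Y=-\lambda^2w-\lambda v/G'$, which is continuous up to $\R$, satisfies
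\[
\big(Ye^{-G/\lambda}\big)'=Fe^{-G/\lambda},\qquad\text{and so}\qquad\overline\partial\big(S\overline Y\phi_\lambda^2\big)=S\overline F\phi_\lambda^2 .
\]
The function $S\overline Y\phi_\lambda^2$ decays rapidly at infinity, and $S$ is real on $\R$. Stokes' theorem gives
\[
2\im\int_{\C_+}S\overline F\phi_\lambda^2\,\upd\mu_\C=-\int_\R S\phi_\lambda\Psi\,\upd\xi,\qquad\Psi:=\phi_\lambda\re Y .
\]
On $\Gamma$ the function $1/G'$ is purely imaginary, so $\Psi=-\lambda^2w$ and $\Psi'=F-v$ there. On $\R\setminus\Gamma$ both $G$ and $Y$ are real, so $\Psi=Ye^{-G/\lambda}$ and $\Psi'=F\phi_\lambda$ there. Also, $\Psi$ is continuous and decays rapidly. Using $\partial_1I=-\phi_\lambda S$ and integrating by parts,
\[
2\im\int_{\C_+}S\overline F\phi_\lambda^2\,\upd\mu_\C=-\int_\R I\Psi'\,\upd\xi=-\int_\R IF\phi_\lambda\,\upd\xi+\int_\Gamma Iv\,\upd\xi .
\]
Together with \eqref{replim}, this proves \eqref{key}.
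\end{proof}

Let $\mathsf I$ denote $\mathsf I_{\mathsf b}$ in the bulk and $\mathsf I_{\mathsf e}$ at the edge. Consider the data $K=[-2,2]$, $h\equiv1$, $x_0=0$ or $2$, and $N$ even, with $s=N/\lambda+1$ if $\lambda>0$ and $s=N^2$ if $\lambda=0$. These data satisfy (b). For them, $I_N\to\mathsf I$ on $\Gamma\times\Gamma$ by \cite[Sections 2.3 and 2.4]{SY}. Hence $\mathsf I$ coincides on $\Gamma\times\Gamma$ with a limit to which Lemmas~\ref{compact} and~\ref{identity} apply.

Return to general data, take any limit $(I,S,D)$, and put $W=I-\mathsf I$ on $\Gamma\times\Gamma$. Then $W$ is antisymmetric and $|W|\le2$. Fix $\xi'\in\Gamma$. Integrating the relations in \eqref{limrel} along rays from $0$ shows that $W(\cdot,\xi')$ extends to an entire function. Subtracting the two instances of \eqref{key}, we have
\begin{equation}\label{W}
|W(\zeta,\xi')|\le C(1+|\zeta|)e^{\gamma(\zeta)},\qquad\int_\Gamma W(\xi,\xi')v(\xi)\,\upd\xi=0\quad(v\in\mathcal T).
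\end{equation}
Complex-valued $v$ are allowed here, since $\mathcal T$ is invariant under $v(\zeta)\mapsto\overline{v(\overline\zeta)}$.

It remains to prove that $W=0$. Indeed, \eqref{limrel} and analytic continuation then give $S=-\partial_1\mathsf I$ on $\C\times\Gamma$ and $D=\partial_1\partial_2\mathsf I$ on $\C^2$. At the edge, integrating \eqref{limrel} from $0$ and using the antisymmetry of $I$ gives $S=-\partial_1\mathcal L_2\mathsf I$ and $I=\mathcal L_1\mathcal L_2\mathsf I$ everywhere. All subsequential limits then agree, and the theorems follow.

\begin{lemma}
At an edge point, $W=0$. Hence Theorem~\ref{real-edge} holds.
\end{lemma}

\begin{proof}
Fix $\xi'\le0$, and set $u(\mathbf x)=W(-x_1^2-x_2^2,\xi')$ for $\mathbf x\in\C^2$. This function is entire, and on $\R^2$ it is bounded and radial. Since $\gamma(-x_1^2-x_2^2)\le|\im\mathbf x|$, the Paley--Wiener--Schwartz theorem shows that its Fourier transform is supported in the closed unit disk.

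If $\beta$ is smooth, radial, and compactly supported in the open unit disk, then its Fourier transform has the form $v(-|\mathbf x|^2)$ with $v\in\mathcal T$. By \eqref{W}, the Fourier transform of $u$ annihilates $\beta$. Being radial, it is therefore supported on the unit circle, and so it is a finite combination of radial derivatives of arc length. Thus
\[
W(-a^2,\xi')=\sum_{j=0}^nc_j\,a^jJ_0^{(j)}(a).
\]
As $a\to+\infty$,
\[
a^jJ_0^{(j)}(a)=\sqrt{2/\pi}\,a^{j-1/2}\big(\cos(a-\pi/4+j\pi/2)+\mathcal O(1/a)\big).
\]
Since $W$ is bounded, $c_j=0$ for $j\ge1$. Hence $W(-a^2,\xi')=W(0,\xi')J_0(a)$. By antisymmetry, $W(0,-b^2)=-W(0,0)J_0(b)=0$, and so $W=0$.
\end{proof}

\begin{lemma}
At a bulk point, $W=0$. Hence Theorem~\ref{real-bulk} holds.
\end{lemma}

\begin{proof}
By \eqref{W} and the Paley--Wiener--Schwartz theorem, the Fourier transform of $W(\cdot,b)$ is supported in $\{-1,1\}$. Being bounded, $W(a,b)$ is then a linear combination of $\cos a$ and $\sin a$. By antisymmetry the same is true in $b$, and
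\[
W(a,b)=q\sin(b-a)
\]
for a real constant $q$.

By the Riemann--Lebesgue lemma and Dirichlet's integral, the functions $\mathsf I_{\mathsf b}(a,b)+\frac12\sgn(a-b)$, $\partial_a\mathsf I_{\mathsf b}$ and $\partial_a\partial_b\mathsf I_{\mathsf b}$ tend to zero as $|a-b|\to\infty$. Hence, up to terms that tend to zero in the same regime,
\[
I+\tfrac12\sgn(a-b)=q\sin(b-a),\qquad S=q\cos(b-a),\qquad D=q\sin(b-a).
\]
It follows that the bounded function
\[
\Lambda(a,b)=-D(a,b)\big(I(a,b)+\tfrac12\sgn(a-b)\big)-S(a,b)S(b,a)
\]
tends to $-q^2$ as $|a-b|\to\infty$.

Fix $T>0$. By \eqref{R1} and \eqref{R2}, the variance of the number of points in $z_N([0,T])$ converges along our subsequence to
\[
\int_0^TS(a,a)\,\upd a+\int_0^T\!\!\int_0^T\Lambda(a,b)\,\upd a\,\upd b .
\]
This quantity is therefore non-negative for every $T$. As $T\to\infty$ it equals $-q^2T^2+o(T^2)$, so $q=0$.
\end{proof}

\subsection{Proof of Theorem~\ref{expected}}

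Let $x$ be a bulk point at which $h$ is continuous, and write $\omega=\omega(x)$. By \eqref{R1} and Theorem~\ref{real-bulk},
\[
N^{-1}R_{1,0}(x)\to\frac\omega\pi\Big(1-\frac{\lambda^2}3\Big).
\]
If $\lambda>0$, then also, for $u>0$,
\[
\frac1{(N\omega)^2}R_{0,1}\Big(x+\frac{\ii u}{N\omega}\Big)\to\frac{e^{-2u/\lambda}}\pi\int_0^1t\big(1-(\lambda t)^2\big)\sinh(2ut)\,\upd t .
\]
Since
\[
\int_0^\infty e^{-2u/\lambda}\sinh(2ut)\,\upd u=\frac{\lambda^2t}{2(1-(\lambda t)^2)},
\]
the last limit has integral $\lambda^2/(6\pi)$ over $u>0$. Recall that $\upd\nu=\pi^{-1}\omega\,\upd x$ on the set of bulk points. By Fatou's lemma, the lower limits of $N^{-1}\E N_X$, $N^{-1}\E N_{\R\setminus X}$ and $N^{-1}\E N_{\C\setminus\R}$ are at least
\[
\big(1-\lambda^2/3\big)\nu(X),\qquad\big(1-\lambda^2/3\big)\nu(\R\setminus X),\qquad\lambda^2/3,
\]
respectively. The three sequences add up to $1$, and so do the three lower bounds. Each sequence therefore converges to its lower bound. \qed

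\begin{thebibliography}{99}

\bibitem{APS} G. Akemann, M. J. Phillips and H.-J. Sommers, Characteristic polynomials in real Ginibre ensembles, \emph{J. Phys. A} 42 (2009), 012001.

\bibitem{Am} Y. Ameur, Bulk universality of scaling limits for the almost Hermitian Coulomb gas, arXiv:2610.25364.

\bibitem{AB} Y. Ameur and S.-S. Byun, Almost-Hermitian random matrices and bandlimited point processes, \emph{Anal. Math. Phys.} 13 (2023).

\bibitem{BS} A. Borodin and C. D. Sinclair, The Ginibre ensemble of real random matrices and its scaling limits, \emph{Comm. Math. Phys.} 291 (2009), 177--224.

\bibitem{BEY} P. Bourgade, L. Erd\H os and H.-T. Yau, Edge universality of beta ensembles, \emph{Comm. Math. Phys.} 332 (2014), 261--353.

\bibitem{BH} P. Bourgade and J. Huang, Loop equations characterize random matrix statistics, arXiv:2607.07617.

\bibitem{CV} S.-J. Chern and J. D. Vaaler, The distribution of values of Mahler's measure, \emph{J. Reine Angew. Math.} 540 (2001), 1--47.

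\bibitem{DG} P. Deift and D. Gioev, Universality in random matrix theory for orthogonal and symplectic ensembles, \emph{Int. Math. Res. Pap.} (2007); arXiv:math-ph/0411075.

\bibitem{DGKV} P. Deift, D. Gioev, T. Kriecherbauer and M. Vanlessen, Universality for orthogonal and symplectic Laguerre-type ensembles, \emph{J. Stat. Phys.} 129 (2007), 949--1053.

\bibitem{Ho} L. H\"ormander, \emph{An Introduction to Complex Analysis in Several Variables}, 3rd ed., North-Holland, 1990.

\bibitem{L08} D. S. Lubinsky, Universality limits in the bulk for arbitrary measures on compact sets, \emph{J. Anal. Math.} 106 (2008), 373--394.

\bibitem{L09} D. S. Lubinsky, A new approach to universality limits involving orthogonal polynomials, \emph{Ann. of Math.} 170 (2009), 915--939.

\bibitem{Sh} M. Shcherbina, Orthogonal and symplectic matrix models: universality and other properties, \emph{Comm. Math. Phys.} 307 (2011), 761--790.

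\bibitem{Si} B. Simon, Two extensions of Lubinsky's universality theorem, \emph{J. Anal. Math.} 105 (2008), 345--362.

\bibitem{S07} C. D. Sinclair, Averages over Ginibre's ensemble of random real matrices, \emph{Int. Math. Res. Not.} (2007).

\bibitem{S08} C. D. Sinclair, The range of multiplicative functions on $\C[x]$, $\R[x]$ and $\mathbb Z[x]$, \emph{Proc. London Math. Soc.} 96 (2008), 697--737.

\bibitem{S09} C. D. Sinclair, Correlation functions for $\beta=1$ ensembles of matrices of odd size, \emph{J. Stat. Phys.} 136 (2009), 17--33.

\bibitem{SY12} C. D. Sinclair and M. L. Yattselev, Universality for ensembles of matrices with potential theoretic weights on domains with smooth boundary, \emph{J. Approx. Theory} 164 (2012), 682--708.

\bibitem{SY15} C. D. Sinclair and M. L. Yattselev, Root statistics of random polynomials with bounded Mahler measure, \emph{Adv. Math.} 272 (2015), 124--199.

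\bibitem{SY} C. D. Sinclair and M. L. Yattselev, The reciprocal Mahler ensembles of random polynomials, \emph{Random Matrices Theory Appl.} 8 (2019); arXiv:1806.02914.

\bibitem{To} V. Totik, Universality and fine zero spacing on general sets, \emph{Ark. Mat.} 47 (2009), 361--391.

\bibitem{TZ} R. Tribe and O. Zaboronski, Averages of products of characteristic polynomials and the law of real eigenvalues for the real Ginibre ensemble, arXiv:2308.06841.

\bibitem{W} H. Widom, On the relation between orthogonal, symplectic and unitary matrix ensembles, \emph{J. Stat. Phys.} 94 (1999), 347--363.

\end{thebibliography}

\end{document}
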